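\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title{Height gaps for Mahler series in several variables}
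\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the height gap theorem of Adamczewski, Bell and Smertnig for power series in any number of variables that satisfy a linear Mahler equation in base $k$. In particular, such a series is $k$-regular exactly when the heights of its coefficients grow at most logarithmically, and $k$-automatic exactly when its coefficients take finitely many values. We also prove Becker's conjecture in several variables, and show by an example that the gap theorem fails for general monomial substitutions.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{ABS} Adamczewski, Bell and Smertnig determine how fast the coefficients of a Mahler series in one variable can grow. A power series $f=\sum a_nx^n$ is called $k$-Mahler if it satisfies a nontrivial equation
\[
  p_0(x)f(x)=p_1(x)f(x^k)+\dots+p_s(x)f(x^{k^s})
\]
with polynomial coefficients. Examples are the generating series of $k$-automatic sequences and, more generally, of the $k$-regular sequences of \cite{AS}. The height gap theorem says that if the $a_n$ are algebraic, then their Weil height grows like one of the five functions $n$, $\log^2n$, $\log n$, $\log\log n$ and $1$. The last three cases are exactly the regular series, and the last one the automatic series.

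All of these notions make sense for $x=(x_1,\dots,x_d)$ and $x^k=(x_1^k,\dots,x_d^k)$. Multidimensional automatic sequences go back to \cite{Sal}, and the transcendence theory of Mahler series in several variables is developed in \cite{AF}. The series themselves are much less well understood. Recently Brechler \cite{Bre} showed that they have $S$-integral coefficients, are meromorphic in the unit polydisc, and are rational or transcendental. To our knowledge no height gap was known for $d\ge2$, and it was not known whether a Mahler series with coefficients $0$ and $1$ must be automatic. Here we prove the gap theorem, with its description of regular and automatic series, for every $d$ (see Theorems~\ref{t.regular} and~\ref{t.gap}).

We use the theorem in one variable by restricting $f$ to curves $x_i=\zeta_it^{w_i}$, where $\zeta$ is a torsion point. Monomial curves were used for $D$-finite series in \cite{BNZ}. There are two difficulties. Restriction can create linear relations which hide the poles of the Mahler system. Moreover, the regularity of all restrictions comes with no uniform bound. We deal with the first by choosing $\zeta$ such that $\zeta^k$ is a Galois conjugate of $\zeta$. The relations on the curve then have degree bounded independently of $\zeta$, so on most curves there are none (Proposition~\ref{p.curve}). We deal with the second by a criterion for regularity which concerns one divisor at a time (Proposition~\ref{p.criterion}). For each divisor a single curve suffices to verify it.

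Section~\ref{s.final} contains three further results. We characterize automatic series over any field of characteristic zero (Corollary~\ref{c.automatic}). We prove in any number of variables Becker's conjecture \cite{Bec} that a regular series, after division by a suitable factor, satisfies a Mahler equation with $p_0=1$ (Theorem~\ref{t.becker}). For $d=1$ this is a theorem of Bell, Chyzak, Coons and Dumas \cite{BCCD}, following partial results in \cite{Kis}. Our proof does not use that case. Finally, we consider the general monomial substitutions of \cite{AF} and \cite{Bre}. The first gap persists for these, but the list of five classes does not: Example~\ref{e.fail} has heights of order $\log\log\log n$.

\subsection*{Notation}
We fix integers $k\ge2$ and $d\ge1$, and $K$ denotes a field of characteristic zero. We write $x=(x_1,\dots,x_d)$ and $|n|=n_1+\dots+n_d$ for $n\in\N^d$. The substitution $x_i\mapsto x_i^k$ on $K[[x]]$ and its fraction field is denoted by $\sigma$. On the torus $\T=\mathbb{G}_m^d$ over $\overline{K}$ it corresponds to the $k$-th power map $[k]$, which is finite and \'etale. Hence
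\[
  v_D(\sigma u)=v_{[k]D}(u)
\]
for a rational function $u$ and a prime divisor $D\subset\T$. For a matrix, $v_D$ is the minimum over the entries.

A \emph{torsion coset} is a translate of a subtorus by a torsion point. An irreducible closed set $Y\subseteq\T$ is \emph{periodic} if $[k]^sY=Y$ for some $s\ge1$. Such a $Y$ is a torsion coset \cite[Lemme~10]{Hin}. Thus an irreducible closed set has finite orbit under $[k]$ if and only if it is a torsion coset.

A \emph{weight} is a vector $w\in\Z_{>0}^d$. It \emph{separates} a polynomial $p$ if $w\cdot n$ takes distinct values on the exponents $n$ of $p$. Any finite set of polynomials is separated by some weight. The absolute logarithmic Weil height is denoted by $h$. As in \cite{ABS}, $O\cap\Omega(\varphi)$ means $O(\varphi)$ but not $o(\varphi)$.

\section{Mahler series in several variables}\label{s.main}

The ring $K[[x]]$ is free over $\sigma K[[x]]$ with basis $x^r$, $r\in\{0,\dots,k-1\}^d$, and the same holds for the fraction fields. The \emph{Cartier operators} $\Lambda_r$ are defined by
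\begin{equation}\label{eq.cartier}
  g=\sum_r x^r\,\sigma(\Lambda_rg).
\end{equation}
Thus $\Lambda_r\sum a_nx^n=\sum a_{kn+r}x^n$. A \emph{word of length} $n\ge0$ is a composition $\Lambda$ of $n$ Cartier operators. It satisfies $\Lambda(g\,\sigma^ng')=\Lambda(g)\,g'$, it preserves $K[x]$, $K[x^{\pm1}]$ and $K(x)$, and $\deg\Lambda p\le k^{-n}\deg p$ for a polynomial $p$.

\begin{defn}
A series $f\in K[[x]]$ is \emph{$k$-Mahler} if the $\sigma^if$, $i\ge0$, are linearly dependent over $K(x)$. The \emph{kernel} of $f$ is the set of all $\Lambda f$, where $\Lambda$ is a word. The series is \emph{$k$-regular} if its kernel spans a finite-dimensional $K$-vector space, and \emph{$k$-automatic} if its kernel is finite.
\end{defn}

The next lemma is standard; compare \cite{Bec} and \cite{Bre}.

\begin{lem}\label{l.basic}
Let $f$ be $k$-Mahler and let $V$ be the $K(x)$-span of the $\sigma^if$. Then $V$ is finite-dimensional, $\sigma$ maps bases of $V$ to bases of $V$, and $V$ is spanned by the kernel of $f$. Every $k$-regular series is $k$-Mahler.
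\end{lem}
\begin{proof}
If $\sigma^sf$ depends on the preceding iterates, then their span is stable under $\sigma$. So $\dim V<\infty$. Applying the $\Lambda_r$ to a relation $\sum p_i\sigma g_i=0$ shows that $\sigma$ preserves linear independence over $K(x)$, hence bases of $V$. Any element of $V$ is therefore of the form $\sum p_i\sigma g_i$ with $g_i\in V$. This shows $\Lambda_rV\subseteq V$, so $V$ contains the $K(x)$-span $V'$ of the kernel.

Conversely, suppose that $V'$ is finite-dimensional. By \eqref{eq.cartier} it lies in the span of $\sigma V'$, and for dimension reasons it equals that span. So $\sigma V'\subseteq V'$ and $V\subseteq V'$. This also proves the last statement.
\end{proof}

In particular $f$ lies in the span of $\sigma V$, so there is an equation
\begin{equation}\label{eq.mahler}
  p_0f=\sum_{i=1}^sp_i\,\sigma^if,\qquad p_i\in K[x],\quad p_0\neq0.
\end{equation}
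By a \emph{Mahler basis} we mean a column $\bff=(f_1,\dots,f_r)^t$ of power series, linearly independent over $K(x)$, such that $\bff=A\,\sigma\bff$ with $A\in\GL_r(K(x))$. Its entries are $k$-Mahler, and every basis of $V$ consisting of power series is a Mahler basis. For any square matrix $A$ over $K(x)$ we put
\[
  A_n=A\,\sigma(A)\cdots\sigma^{n-1}(A).
\]
Then $A_{m+n}=A_m\,\sigma^m(A_n)$, and $\bff=A\,\sigma\bff$ implies $\bff=A_n\,\sigma^n\bff$.

\subsection{Growth of the coefficients}

For $f=\sum a_nx^n\in\Qb[[x]]$ we set
\[
  H_f(N)=\max\{h(a_n) : |n|\le N\}.
\]
The following lemma is contained in the results of \cite{Bre}. We include the short proof.

\begin{lem}\label{l.Sint}
Let $f\in\Qb[[x]]$ be $k$-Mahler. Its coefficients lie in the ring of $S$-integers of a number field, for a finite set $S$ of places containing the infinite ones. Furthermore $H_f(N)=O(N)$.
\end{lem}
\begin{proof}
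Let $w$ separate the polynomial $p_0$ in \eqref{eq.mahler}, and let $\mu$ be the exponent of $p_0$ of least weight. Suppose $w\cdot n>w\cdot\mu$ and compare the coefficients of $x^{n+\mu}$. This expresses $a_n$ as a linear combination of boundedly many $a_{n'}$, with factors from a fixed finite set. Either $n'=n+\mu-\nu$ for an exponent $\nu\ne\mu$ of $p_0$, or $w\cdot n'\le(w\cdot n+w\cdot\mu)/k$. In both cases $w\cdot n'<w\cdot n$. By induction all $a_n$ lie in a finitely generated ring, and $|a_n|_v\le C^{1+w\cdot n}$ for $v\in S$.
\end{proof}

For $S$-integers $a$ of a fixed number field, $h(a)$ and $\max_{v\in S}\log^+|a|_v$ bound each other up to constant factors. So we may estimate at one place at a time. This gives the first gap.

\begin{prop}\label{p.firstgap}
If $f\in\Qb[[x]]$ is $k$-Mahler and $H_f(N)=o(N)$, then $H_f(N)=O(\log^2N)$.
\end{prop}
\begin{proof}
Fix $v\in S$. By assumption $f$ converges on the open unit polydisc at $v$. Let $M_g(\varepsilon)$ be the norm of a series $g$ on the closed polydisc of radius $e^{-\varepsilon}$. This means the supremum norm if $v$ is infinite and the Gauss norm if $v$ is finite. By \eqref{eq.mahler} we have $M_{p_0f}(\varepsilon)\le C\,M_f(2\varepsilon)$. We claim that there are $C'$ and $m$ with
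\begin{equation}\label{eq.step}
  M_f(\varepsilon)\le C'\varepsilon^{-m}M_f(3\varepsilon/2)\qquad(0<\varepsilon\le1).
\end{equation}
For finite $v$ this follows from the multiplicativity of the Gauss norm.

For infinite $v$, let $w$ separate $p_0$ and let $x$ be a point with all $|x_i|=e^{-\varepsilon}$. The polynomial $t\mapsto p_0(xt^w)$ has a fixed degree $m$, and its leading coefficient is bounded away from zero uniformly in $x$ and $\varepsilon$. Put $\delta=\varepsilon/(4\max w_i)$. Some circle with center $1$ and radius at most $\delta$ has distance at least $\delta/(2m+2)$ from all $m$ roots. On this circle $|p_0(xt^w)|\ge c\,\varepsilon^m$, and on the disc which it bounds $|x_it^{w_i}|\le e^{-3\varepsilon/4}$. The maximum principle gives
\[
  |f(x)|\le c^{-1}\varepsilon^{-m}M_{p_0f}(3\varepsilon/4),
\]
which proves \eqref{eq.step}.

Applying \eqref{eq.step} $O(\log N)$ times, we get $\log^+M_f(1/N)=O(\log^2N)$. Since $|a_n|_v\le e\,M_f(1/N)$ for $|n|\le N$, the result follows.
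\end{proof}

\subsection{Mahler series on curves}

We recall what we need from the case $d=1$.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and 10.4]{ABS}}]\label{t.ABS}
Let $F$ be a number field, let $\kappa\ge2$, and let $g=\sum b_jt^j\in F[[t]]$ be $\kappa$-Mahler.
\begin{enumerate}
\item The sequence $h(b_j)$ is $O(1)$, or it is in $O\cap\Omega(\varphi)$ for one of the functions $\varphi(j)=j$, $\log^2j$, $\log j$, $\log\log j$.
\item The series $g$ is $\kappa$-regular if and only if $h(b_j)=O(\log j)$, and $\kappa$-automatic if and only if $h(b_j)=O(1)$.
\item If $g$ is $\kappa$-regular, it satisfies an equation $q_0\,g(t)=\sum_{j\ge1}q_j\,g(t^{\kappa^j})$ with $q_j\in F[t]$, where $q_0\neq0$ and every nonzero root of $q_0$ is a root of unity of order not prime to $\kappa$.
\end{enumerate}
\end{thm}

In the rest of this subsection $K$ is a number field. Call a torsion point $\zeta\in\T(\Qb)$ \emph{admissible} if $\tau(\zeta)=\zeta^k$ for some $\tau\in\Gal(K(\zeta)/K)$.

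\begin{lem}\label{l.dense}
Let $\xi\in\T(K)$ satisfy $\xi^k=\xi$, and let $H$ be a subtorus. The admissible points of $\xi H$ are Zariski dense in $\xi H$.
\end{lem}
\begin{proof}
Let $\ell\nmid k$ be a prime which is unramified in $K$. Then $K(\mu_\ell)/K$ has Galois group $(\Z/\ell)^\times$, so every point of $\xi H[\ell]$ is admissible. The union of these sets over all such $\ell$ is dense.
\end{proof}

Fix a weight $w$. For an admissible $\zeta$ put $F=K(\zeta)$ and define
\[
  \rho=\rho_\zeta\colon K[[x]]\to F[[t]],\qquad x_i\mapsto\zeta_it^{w_i}.
\]
We also apply $\rho$ to rational functions whose denominator it does not annihilate. Let $\sigma_\zeta$ be the endomorphism $\sum b_jt^j\mapsto\sum\tau(b_j)t^{kj}$ of $F((t))$. Admissibility gives
\[
  \rho\circ\sigma=\sigma_\zeta\circ\rho.
\]

\begin{prop}\label{p.curve}
Let $\bff$ be a Mahler basis over $K$. Write its matrix as $A=P/b$, with $b$ and the entries of $P$ in $K[x]$. There is a nonzero multiple $\Phi\in K[x]$ of $b\det P$ such that the following holds for every admissible $\zeta$ with $\rho_\zeta(\Phi)\ne0$.
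\begin{enumerate}
\item The series $\rho(f_1),\dots,\rho(f_r)$ are linearly independent over $F(t)$.
\item Suppose that $H_{f_i}(N)=o(\log^2N)$, and let $e\ge1$ satisfy $\tau^e=1$. Then there is an equation
\[
  q_0\,\rho(f_i)=\sum_{j\ge1}q_j\,\rho(\sigma^{ej}f_i),\qquad q_j\in F[t],
\]
where $q_0(1)\neq0$ and every nonzero root of $q_0$ is a root of unity.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\delta$ be the largest weight of a monomial occurring in $P$. Suppose that $\rho(b\det P)\ne0$ and that the space
\[
  W=\{u\in F(t)^r : u\cdot\rho\bff=0\}
\]
has dimension $m\ge1$. If $u\in W$, then $\sigma_\zeta(u)\cdot\rho(\sigma\bff)=0$, and so $\sigma_\zeta(u)\rho(P)^{-1}\in W$. Hence $\sigma_\zeta(W)$ spans $W\rho(P)$. Let $\pi$ be a Pl\"ucker vector of $W$ whose entries are coprime polynomials, and let $\deg\pi$ be the largest of their degrees. The entries of $\sigma_\zeta(\pi)$ are again coprime. Therefore $\pi\cdot\bigwedge^m\rho(P)$ is a nonzero polynomial multiple of $\sigma_\zeta(\pi)$, and
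\[
  k\deg\pi\le\deg\pi+m\delta.
\]
Thus $\deg\pi\le r\delta$. By Cramer's rule $W$ contains a nonzero vector whose nonzero entries are, up to sign, entries of $\pi$. It follows that the series $t^j\rho(f_i)$, for $1\le i\le r$ and $0\le j\le r\delta$, are linearly dependent over $F$. Note that the bound $r\delta$ does not depend on $\zeta$.

Write $g^{(\nu)}$ for the part of $g$ of weight $\nu$. The coefficient of $t^n$ in $t^j\rho(f_i)$ is $f_i^{(n-j)}(\zeta)$. Consider the matrix $(f_i^{(n-j)})$ over $K[x]$, with rows indexed by the pairs $(i,j)$ above and columns indexed by $n\in\N$. Its rows are linearly independent. Indeed, suppose that $\sum_{i,j}u_{ij}f_i^{(n-j)}=0$ for all $n$, with $u_{ij}\in K[x]$. Fix $\nu\in\Z$, take the part of weight $n+\nu$, and sum over $n$. We obtain
\[
  \sum_i\Bigl(\sum_ju_{ij}^{(j+\nu)}\Bigr)f_i=0.
\]
Each inner sum vanishes, and hence so do its terms, as they have distinct weights. So all $u_{ij}$ are zero.

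The matrix therefore has a nonzero maximal minor $\Phi_0$. It is homogeneous for $w$, so $\rho(\Phi_0)\ne0$ is equivalent to $\Phi_0(\zeta)\ne0$. This condition excludes the linear dependence found above, and (a) holds with $\Phi=\Phi_0\,b\det P$.

For (b), observe that $\sigma_\zeta^e$ is the substitution $t\mapsto t^{k^e}$ and preserves the span of $\rho\bff$. So $\rho(f_i)=\sum b_jt^j$ is $k^e$-Mahler. Each $b_j$ is a sum of at most $(j+1)^d$ coefficients of $f_i$ of degree at most $j$, multiplied by roots of unity. By Lemma~\ref{l.Sint},
\[
  h(b_j)=O(H_{f_i}(j)+\log j)=o(\log^2j).
\]
By parts (a) and (b) of Theorem~\ref{t.ABS} the series $\rho(f_i)$ is $k^e$-regular, and part (c) gives the equation.
\end{proof}

\subsection{A criterion for regularity}

In one variable the connection between regularity and the poles of the matrices $A_n$ appears in \cite{Kis} and \cite{BCCD}. We need the following sufficient condition.

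\begin{prop}\label{p.criterion}
Let $\bff$ be a column of series in $K[[x]]$ with $\bff=A\,\sigma\bff$, where $A$ is a matrix over $K(x)$. Assume the following for all prime divisors $D\subset\T$.
\begin{enumerate}
\item If $D$ is not a torsion coset, then $v_D(A_n)\ge0$ for all large $n$.
\item If $D$ is periodic, then $v_D(A_n)$ is bounded below.
\end{enumerate}
Then the entries of $\bff$ are $k$-regular.
\end{prop}
\begin{proof}
We may assume that $K$ is algebraically closed. Let $\mathcal P$ be the finite set of polar divisors of $A$ in $\T$, and put $c_0=-\sum_{E\in\mathcal P}v_E(A)$. Choose $n_0$ such that $v_E(A_n)\ge0$ for all $n\ge n_0$ and all $E\in\mathcal P$ which are not torsion cosets. Let $\mathcal Q$ consist of the divisors $[k]^jE$ with $E\in\mathcal P$, where $j\ge0$ is arbitrary if $E$ is a torsion coset and $0\le j\le n_0$ otherwise. This set is finite, and it contains the whole orbit of each of its periodic members. By (b) there is $c_1\ge0$ with $v_E(A_n)\ge-c_1$ for all $n$ and all periodic $E\in\mathcal Q$. We claim that for every prime divisor $D\subset\T$
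\begin{equation}\label{eq.poles}
  v_D(A_n)<0\quad\Longrightarrow\quad[k]^nD\in\mathcal Q\ \text{ and }\ v_D(A_n)\ge-c_0-c_1.
\end{equation}

Suppose $v_D(A_n)<0$. There is a least $j<n$ such that $E=[k]^jD$ lies in $\mathcal P$. Then $v_D(A_j)\ge0$, so $v_E(A_{n-j})<0$. If $E$ is not a torsion coset, this forces $n-j<n_0$. In either case $[k]^nD=[k]^{n-j}E\in\mathcal Q$.

Next let $m$ be the number of $i<n$ for which $[k]^iD$ is not periodic. These are the first $m$ terms of the orbit and they are distinct, so $v_D(A_m)\ge-c_0$. If $m<n$, then $[k]^mD$ is periodic and lies in the orbit of $[k]^nD$, hence in $\mathcal Q$. Now $A_n=A_m\sigma^m(A_{n-m})$ gives \eqref{eq.poles}.

Along the coordinate hyperplanes $A_n$ has poles of order at most $c_2k^n$, for some integer $c_2\geq 0$. Let $P_E\in K[x]$ be an irreducible equation of $E$ and put
\[
  q=(x_1\cdots x_d)^{c_2}\prod_{E\in\mathcal Q}P_E^{\,c_0+c_1}.
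\]
By \eqref{eq.poles} the matrix $\sigma^n(q)A_n$ has polynomial entries $u_{n,ij}$. Considering the pole along the hyperplane at infinity, we see that their degree is at most $Ck^n$, with $C$ independent of $n$. For a word $\Lambda$ of length $n$ we have
\[
  q\,\Lambda f_i=\Lambda(\sigma^n(q)f_i)=\sum_j\Lambda(u_{n,ij})\,f_j,\qquad\deg\Lambda(u_{n,ij})\le C.
\]
So the kernel of $f_i$ lies in a finite-dimensional $K$-vector space.
\end{proof}

\subsection{Poles of the iterated system}

In this subsection $\bff$ is a Mahler basis over $\Qb$ with matrix $A$, and we assume
\[
  H_{f_i}(N)=o(\log^2N)\qquad\text{for all }i.
\]
We verify the two conditions of the criterion. By Lemma~\ref{l.Sint} we may choose a number field $K$ over which $\bff$ and $A=P/b$ are defined.

\begin{prop}\label{p.wandering}
If the prime divisor $D\subset\T$ is not a torsion coset, then $v_D(A_n)\ge0$ for all large $n$.
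\end{prop}
\begin{proof}
Let $\Sigma\subset\T$ be the zero set of $b\det P$, so that $A$ is regular and invertible outside $\Sigma$. Choose a weight $w$ which separates $b\det P$ and an irreducible equation $P_D$ of $D$. Let $\Phi$ be as in Proposition~\ref{p.curve}.

We first show that the points $\alpha=\zeta\theta^w$ of $D$, with $\zeta$ admissible, $\Phi(\zeta)\neq0$ and $\theta\in\Qb^\times$, are Zariski dense in $D$. Let $Y\subsetneq D$ be closed. The closure of $\bigcup_\theta Y\theta^w$ has dimension less than $d$. By Lemma~\ref{l.dense} there is an admissible $\zeta$ outside it with $\Phi(\zeta)\ne0$. The polynomial $P_D(\zeta t^w)$ has at least two terms, hence a root $\theta\ne0$. Then $\zeta\theta^w\in D\setminus Y$, as required.

Since $D$ is not a torsion coset, Zhang's theorem \cite[Theorem~6.2]{Zha} says that for some $\varepsilon>0$ the points of $D$ of height less than $\varepsilon$ are not Zariski dense. Hence there is $\varepsilon'>0$ such that the points $\alpha$ above with $h(\theta)\ge\varepsilon'$ still form a dense subset $\mathcal S$ of $D$.

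If $[k]^n\alpha\in\Sigma$, then $\theta^{k^n}$ is a root of $(b\det P)(\zeta^{k^n}t^w)$. The coefficients of this polynomial are those of $b\det P$ up to roots of unity. So $k^nh(\theta)$ is bounded by a constant which is independent of $\alpha$ and $n$. Consequently there is $n_0\ge1$ with
\begin{equation}\label{eq.escape}
  [k]^n\alpha\notin\Sigma\qquad\text{for all }\alpha\in\mathcal S\text{ and }n\ge n_0.
\end{equation}
In particular $v_D(\sigma^nA)\ge0$ for $n\ge n_0$. It thus suffices to show $v_D(A_{n_0})\ge0$.

Suppose that an entry in row $i$ of $A_{n_0}$ has a pole along $D$, and write it as $u_1/u_2$ in lowest terms. Choose $\alpha=\zeta\theta^w\in\mathcal S$ with $u_1(\alpha)\ne0$, and let $\rho=\rho_\zeta$. Since $u_2$ divides $b\,\sigma(b)\cdots\sigma^{n_0-1}(b)$, we have $\rho(u_2)\ne0$. As $u_2(\alpha)=0$, row $i$ of $\rho(A_{n_0})$ has a pole at $t=\theta$.

On the other hand, take the equation of Proposition~\ref{p.curve}(b) for some $e\ge n_0$ with $\tau^e=1$. We have $q_0(\theta)\ne0$ because $\theta$ is not a root of unity. By \eqref{eq.escape}, every $\rho(\sigma^{ej}f_i)$ with $j\ge1$ is a linear combination of the entries of $\rho(\sigma^{n_0}\bff)$ with coefficients in $F(t)$ that are regular at $\theta$. Hence so is $\rho(f_i)$. But
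\[
  \rho\bff=\rho(A_{n_0})\,\rho(\sigma^{n_0}\bff),
\]
and by Proposition~\ref{p.curve}(a) the entries of $\rho(\sigma^{n_0}\bff)$ are linearly independent. So row $i$ of $\rho(A_{n_0})$ is regular at $\theta$, a contradiction.
\end{proof}

\begin{prop}\label{p.periodic}
If the prime divisor $D\subset\T$ is periodic, then $v_D(A_n)$ is bounded below.
\end{prop}
\begin{proof}
If $[k]^sD=D$, then $v_D(A_{sn+j})\ge v_D(A_{sn})+v_D(A_j)$. So we may replace $k$ by $k^s$ and $A$ by $A_s$, and assume $[k]D=D$. Then $D=\{x^a=\eta\}$ with $a\in\Z^d$ primitive and $\eta^k=\eta$. Choose $a'\in\Z^d$ with $a\cdot a'=1$. The point $\xi=\eta^{a'}$ lies on $D$ and satisfies $\xi^k=\xi$.

Let $g=f_i$ and let
\[
  \sum_{j=0}^mp_j\,\sigma^jg=0
\]
be an equation of least order, with coprime polynomials $p_j$. Enlarge $K$ so that it contains $\eta$ and the coefficients of the $p_j$. We claim that $p_0$ does not vanish on $D$.

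Suppose that it does. Choose a weight $w$ with $a\cdot w\ne0$, and let $\Phi$ be the polynomial which Proposition~\ref{p.curve} attaches to the Mahler basis $(g,\sigma g,\dots,\sigma^{m-1}g)^t$. The curves $\zeta t^w$ with $\zeta\in D$ cover $\T$. So $\Phi(\zeta t^w)$ is a nonzero polynomial in $t$ for all $\zeta$ in a dense open subset of $D$. By Lemma~\ref{l.dense} there is an admissible $\zeta\in D$ with $\rho_\zeta(\Phi)\ne0$ at which some $p_j$ is nonzero.

In the skew polynomial ring $F(t)[\sigma_\zeta]$ consider $\mathcal L=\sum_j\rho(p_j)\sigma_\zeta^j$. This operator is nonzero and annihilates $\rho(g)$. By Proposition~\ref{p.curve}(a), no nonzero operator of order less than $m$ does so. Proposition~\ref{p.curve}(b) provides an annihilating operator $\mathcal L'$ with polynomial coefficients whose coefficient $q_0$ of order zero satisfies $q_0(1)\ne0$. Euclidean division gives $\mathcal L'=\mathcal U\mathcal L$.

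The order of vanishing at $t=1$ is invariant under $\sigma_\zeta$. Hence the operators with coefficients regular at $1$ form a ring, and reduction at $t=1$ maps this ring onto the domain $F[\tau]$ of skew polynomials. The reduction of $\mathcal L$ is nonzero by the choice of $\zeta$. If $\mathcal U$ had a pole of order $\nu>0$ at $1$, then $(t-1)^\nu\mathcal U$ would have nonzero reduction while $(t-1)^\nu\mathcal U\mathcal L$ reduces to zero. So $\mathcal U$ is regular at $1$. Its coefficient $u_0$ of order zero satisfies $q_0=u_0\,\rho(p_0)$, and therefore
\[
  q_0(1)=u_0(1)\,p_0(\zeta)=0.
\]
This contradiction proves the claim.

Let $\CO_D$ be the local ring of $D$, with uniformizer $\varpi$, and put $M=\sum_{j<m}\CO_D\,\sigma^jg$. By the claim $M\subseteq\CO_D\,\sigma(M)$. Hence $g\in\CO_D\,\sigma^n(M)$ for all $n$. Choose $c$ with $M\subseteq\varpi^{-c}\sum_j\CO_Df_j$. Since $\sigma(\varpi)/\varpi$ is a unit,
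\[
  g\in\varpi^{-c}\sum_j\CO_D\,\sigma^nf_j .
\]
The $\sigma^nf_j$ are linearly independent, so row $i$ of $A_n$ has valuation at least $-c$.
\end{proof}

\subsection{Existence of the gaps}

The remaining step concerns regular series, and here the number of variables plays no role. Number the elements of $\{0,\dots,k-1\}^d$ as $r(0)=0,r(1),\dots,r(k^d-1)$. Define a bijection $\iota\colon\N\to\N^d$ by
\[
  \iota\Bigl(\sum_ij_ik^{di}\Bigr)=\sum_ik^i\,r(j_i)\qquad(0\le j_i<k^d).
\]
For $f=\sum a_nx^n$ put $f^\flat=\sum a_{\iota(j)}t^j$. For $j<k^{de}$ we have $\iota(k^{de}m+j)=k^e\iota(m)+\iota(j)$. So the linear bijection $f\mapsto f^\flat$ maps the kernel of $f$ in base $k$ onto the kernel of $f^\flat$ in base $k^d$. Thus $f$ is $k$-regular, respectively $k$-automatic, exactly when $f^\flat$ is $k^d$-regular, respectively $k^d$-automatic. Moreover $\iota$ maps $[0,k^{de})$ onto $[0,k^e)^d$. Hence, for $\varphi=\log N$, $\log\log N$ or $1$, the conditions $O(\varphi)$ and $o(\varphi)$ hold for $H_f$ if and only if they hold for $H_{f^\flat}$.

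\begin{thm}\label{t.regular}
For a $k$-Mahler series $f\in\Qb[[x_1,\dots,x_d]]$ the following are equivalent.
\begin{enumerate}
\item $H_f(N)=o(\log^2N)$.
\item $f$ is $k$-regular.
\item $H_f(N)=O(\log N)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b): We may assume $f\ne0$. By Lemma~\ref{l.basic} there is a Mahler basis with $f_1=f$ whose entries all lie in the kernel of $f$. For a word $\Lambda$ of length $n$ we have $H_{\Lambda f}(N)\le H_f(k^n(N+d))$, so all entries satisfy (a). Propositions~\ref{p.wandering} and~\ref{p.periodic} give the two conditions of Proposition~\ref{p.criterion}.

(b) $\Rightarrow$ (c): The series $f^\flat$ is $k^d$-regular, hence $k^d$-Mahler. Apply Theorem~\ref{t.ABS}(b).

(c) $\Rightarrow$ (a) is trivial.
\end{proof}

\begin{thm}\label{t.gap}
Let $f\in\Qb[[x_1,\dots,x_d]]$ be $k$-Mahler. Then $H_f(N)$ belongs to exactly one of the classes
\begin{gather*}
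  O\cap\Omega(N),\qquad O\cap\Omega(\log^2N),\qquad O\cap\Omega(\log N),\\
  O\cap\Omega(\log\log N),\qquad O(1).
\end{gather*}
The series is $k$-regular if and only if it is in one of the last three classes, and $k$-automatic if and only if it is in the last one.
\end{thm}
\begin{proof}
By Lemma~\ref{l.Sint} and Proposition~\ref{p.firstgap}, either $f$ is in one of the first two classes or $H_f(N)=o(\log^2N)$. By Theorem~\ref{t.regular} the latter happens exactly for regular $f$. For such $f$ the remaining assertions follow from parts (a) and (b) of Theorem~\ref{t.ABS}, applied to $f^\flat$.
\end{proof}

All five classes occur for every $d$, since they occur for series in $x_1$ alone \cite[Section~2]{ABS}.

\section{Applications and Examples}\label{s.final}

We now turn to arbitrary fields of characteristic zero, and then to substitutions other than $x\mapsto x^k$.

\subsection{Automatic series}

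For $d=1$ the following is \cite[Theorem~11.1]{ABS}.

\begin{cor}\label{c.automatic}
A $k$-Mahler series $f\in K[[x_1,\dots,x_d]]$ is $k$-automatic if and only if its coefficients take finitely many values.
\end{cor}
\begin{proof}
Every coefficient of $f$ is the constant term of an element of the kernel, which gives one direction. Conversely, suppose that there are finitely many values. Consider the $\Q$-algebra generated by these values, the inverses of their nonzero differences, the coefficients of the $p_i$ in \eqref{eq.mahler}, and the inverse of a nonzero coefficient of $p_0$. It is finitely generated, so it has a homomorphism to $\Qb$. The image of $f$ is $k$-Mahler with coefficients of bounded height, hence $k$-automatic by Theorem~\ref{t.gap}. The homomorphism is injective on the values, so the kernel of $f$ is finite as well.
\end{proof}

In particular, for a subset $X\subseteq\N^d$, the series $\sum_{n\in X}x^n$ is $k$-Mahler if and only if $X$ is recognized by a finite automaton in base $k$.

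\subsection{Becker's conjecture}

The next theorem does not depend on Theorem~\ref{t.ABS}. Its proof works with modules $L$ satisfying $L\subseteq\sigma^*L$. For the Frobenius morphism these are the $\gamma$-sheaves with injective structural map of \cite{Bli}. We use a technique from that paper: the smallest module whose pullback contains a given one can be formed locally.

\begin{thm}\label{t.becker}
A series $f\in K[[x_1,\dots,x_d]]$ is $k$-regular if and only if there is a nonzero polynomial $R$ such that $G=f/R$ satisfies an equation
\begin{equation}\label{eq.becker}
  G=b_1\,\sigma G+\dots+b_s\,\sigma^sG,\qquad b_i\in K[x].
\end{equation}
One can take $R$ to be a product of a monomial and of binomials $x^u-x^v$.
\end{thm}
\begin{proof}
Assume \eqref{eq.becker} and let $A$ be its companion matrix. For a word $\Lambda$ of length $n$ we have
\[
  \Lambda f=\sum_j\Lambda\bigl(R\,(A_n)_{1j}\bigr)\,\sigma^{j-1}G,
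\]
and the coefficients are polynomials of bounded degree. So $f$ is regular.

Conversely, let $f\ne0$ be regular. For a given $R\in\Z[x]$, equation \eqref{eq.becker} is a linear condition on the $b_i$. So we may assume that $K$ is algebraically closed. Put $\CO=K[x^{\pm1}]$ and let $V$ be as in Lemma~\ref{l.basic}. For an $\CO$-submodule $M\subseteq V$ write $\sigma^*M=\CO\,\sigma(M)$. By Lemma~\ref{l.basic} and flatness, this is the pullback of $M$ along $[k]$. Since $[k]$ is \'etale, for $M\subseteq M'$ and any point $y$ of the scheme $\T$ we have
\begin{equation}\label{eq.length}
  \len(\sigma^*M'/\sigma^*M)_y=\len(M'/M)_{[k]y}.
\end{equation}
Also, an element $g\in V$ lies in $\sigma^{n*}M$ if and only if $\Lambda g\in M$ for all words $\Lambda$ of length $n$.

Let $\mathcal B$ be the multiplicative monoid generated by the $x^a-1$ with $0\ne a\in\Z^d$. Every $Q\in\mathcal B$ divides $\sigma Q$. Put
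\[
  N_Q=\sum_{i\ge0}\CO\,\sigma^i(f/Q),\qquad B_Q=\Supp(N_Q/\sigma^*N_Q).
\]
The module $N_Q/\sigma^*N_Q$ is cyclic and torsion, so $B_Q$ is a proper closed subset of $\T$. A point $y$ lies outside $B_Q$ if and only if
\[
  f\in\sum_{i\ge1}\CO_y\,\frac{Q}{\sigma^iQ}\,\sigma^if.
\]
This shows that $B_{QP}\subseteq B_Q$ for $P\in\mathcal B$. Choose $Q$ such that $B=B_Q$ is minimal, and put $g=f/Q$ and $N=N_Q$.

It is enough to prove that $B$ is empty. In that case $g=\sum_{i\ge1}b_i\sigma^ig$ with $b_i\in\CO$. Division of $g$ by $(x_1\cdots x_d)^\gamma$ multiplies $b_i$ by $(x_1\cdots x_d)^{\gamma(k^i-1)}$, so $R=(x_1\cdots x_d)^\gamma Q$ works for large $\gamma$. We assume $B\ne\emptyset$ and reach a contradiction in three steps.

\smallskip
\emph{Step 1.} Let $L$ be the $\CO$-module generated by all $\Lambda g$, so that $g\in L\subseteq\sigma^*L$. The $\CO$-module $L_f$ generated by the kernel of $f$ is finitely generated and stable under the Cartier operators. For $\Lambda$ of length $n$ we have $\Lambda g=Q^{-1}\Lambda(f\,\sigma^n(Q)/Q)\in Q^{-1}L_f$. Hence $L$ is finitely generated, and $Z=\Supp((L+N)/N)$ is closed. We claim
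\begin{equation}\label{eq.BZ}
  [k]B\subseteq Z,\qquad[k]Z\subseteq Z,\qquad\dim Z\le\dim B.
\end{equation}
If $[k]y\notin Z$, then locally at $y$ we have $g\in L\subseteq\sigma^*L\subseteq\sigma^*N\subseteq N$. So $y$ lies neither in $B$ nor in $Z$, which gives the two inclusions.

Next let $\mathfrak a$ be the annihilator of $g$ in $N/\sigma^{n*}N$. By \eqref{eq.length} its zero set lies in $\bigcup_{j<n}[k]^{-j}B$. If $\sigma^nu\in\mathfrak a$, then $u\,\Lambda g\in N$ for all words $\Lambda$ of length $n$. The ideal of all such $u$ has as its zero set the image under $[k]^n$ of the zero set of $\mathfrak a$. Hence $\Lambda g\in N$ outside $\bigcup_{j=1}^n[k]^jB$. Finitely many $\Lambda g$ generate $L$, so $\dim Z\le\dim B$.

\smallskip
\emph{Step 2.} The descending chain of closed sets $[k]^jZ$ becomes constant at some $j=m$, and $[k]$ permutes the components of $[k]^mZ$. Each component is thus a periodic torsion coset $\xi H$, with $\xi^{k^s-1}\in H$ for some $s\geq1$. The algebraic group which it generates has the same dimension, and all components of this group are periodic. Let $\Gamma_1,\dots,\Gamma_l$ be the groups so obtained. Then $\dim\Gamma_i\le\dim B$ and $Z\subseteq\bigcup_i[k]^{-m}\Gamma_i$. We claim that $B\subseteq\bigcup_i\Gamma_i$.

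Let $y$ be a closed point outside $\bigcup_i\Gamma_i$. The set $[k]^{-m}\Gamma_i\setminus\Gamma_i$ is closed, because $\Gamma_i$ is an open subgroup of $[k]^{-m}\Gamma_i$. The orbit of $y$ visits this set at most $m$ times. So we can choose $n\ge1$ such that $z=[k]^ny$ lies in none of these sets. Near $z$ we then have $Z\subseteq\bigcup_i\Gamma_i$.

For each $i$ choose a binomial $x^{a_i}-1$ which vanishes on $\Gamma_i$ but not at $y$. Some power $P$ of their product annihilates $(L+N)/N$ at $z$. Since $g\in\sigma^{n*}L$, it follows that $\sigma^n(P)\,g\in\sigma^{n*}N$ at $y$. Now $P$ is a unit at $y$, and $\sigma^nP$ divides $\sigma^iP$ for $i\ge n$. Therefore
\[
  g\in\sum_{i\ge n}\CO_y\,\frac{P}{\sigma^iP}\,\sigma^ig.
\]
This means that $y\notin B_{QP}$. By minimality $B_{QP}=B$, and the claim follows.

\smallskip
\emph{Step 3.} Let $\eta$ be the generic point of a component of $B$ of largest dimension. By Step 2 this is a component of some $\Gamma_i$, so $[k]^s\eta=\eta$ for some $s\ge1$. Since $\eta\in B$, the module $N/\sigma^{s*}N$ is nonzero at $\eta$. By \eqref{eq.length} so is each $\sigma^{js*}N/\sigma^{(j+1)s*}N$. Hence $N/\sigma^{ns*}N$ has length at least $n$ at $\eta$.

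On the other hand, $\sigma^ig\in\sigma^{i*}L\subseteq\sigma^{ns*}L$ for $i\le ns$, and $\sigma^ig\in\sigma^{ns*}N$ for $i\ge ns$. Thus $N\subseteq\sigma^{ns*}(L+N)$, and \eqref{eq.length} gives
\[
  n\le\len(N/\sigma^{ns*}N)_\eta\le\len((L+N)/N)_\eta
\]
for all $n$. The right hand side is finite, because $L$ is finitely generated and $\dim Z\le\dim B$ by \eqref{eq.BZ}. This is the desired contradiction.
\end{proof}

As a consequence, regularity can be described by the first coefficient of an equation. For $d=1$ this is in \cite{BCCD}.

\begin{cor}
A series $f\in K[[x_1,\dots,x_d]]$ is $k$-regular if and only if it satisfies an equation \eqref{eq.mahler} in which every component of the divisor of $p_0$ on $\T$ is a torsion coset that is not periodic.
\end{cor}
\begin{proof}
Given such an equation, let $A$ be its companion matrix. Then no $A_n$ has a pole along a divisor which is periodic or is not a torsion coset. So Proposition~\ref{p.criterion} applies.

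Conversely, take $R$ as in the last sentence of Theorem~\ref{t.becker}. It divides $\sigma R$, and multiplying \eqref{eq.becker} by $\sigma^sR$ gives an equation \eqref{eq.mahler} with $p_0=\sigma^sR/R$. All components of its divisor on $\T$ are torsion cosets. We have $v_D(R)\le v_{[k]D}(R)$ for every $D$, so $v_D(R)$ is constant along a periodic orbit. Hence $v_D(p_0)=0$ for periodic $D$.
\end{proof}

\begin{rem}
In one variable $R$ is a monomial times a polynomial $Q$ with $Q(0)\neq0$. This cannot be achieved for $d\ge2$. Let $f=x_1-x_2$ and let $D=\{x_1=\omega x_2\}$, where $\omega^k=1$ and $\omega\ne1$. If $R$ has this form, then no $\sigma^iR$ vanishes on $D$. So $G=f/R$ satisfies $v_D(G)=0$ and $v_D(\sigma^iG)=1$ for all $i\ge1$, and \eqref{eq.becker} is impossible.
\end{rem}

\subsection{Other monomial substitutions}

In this subsection $\sigma$ sends each $x_i$ to a monomial of degree at least $2$, and the matrix of exponents is nonsingular. Mahler series for $\sigma$ are defined as before. By \cite{Bre} they satisfy an equation \eqref{eq.mahler}, have $S$-integral coefficients, and converge near the origin at every place, so that $H_f(N)=O(N)$. The proof of Proposition~\ref{p.firstgap} applies without change. Hence $H_f(N)$ is either in $O\cap\Omega(N)$ or in $O(\log^2N)$. Theorem~\ref{t.gap} as a whole, however, does not extend.

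\begin{ex}\label{e.fail}
Take two variables $u,v$ and let
\[
  \sigma(u)=u^{10}v^6,\qquad\sigma(v)=u^6v^{10}.
\]
The matrix is positive with eigenvalues $16$ and $4$, so it belongs to the class studied in \cite{AF}. We have $\sigma(uv)=(uv)^{16}$ and $\sigma^j(u^2)=u^{4^{2j}+4^j}v^{4^{2j}-4^j}$. Put
\[
  g=\prod_{j\ge1}\bigl(1+\sigma^j(u^2)\bigr),\qquad E=\sum_{e\ge1}(uv)^{4^e},\qquad f=\frac{gE}{1-u^2}.
\]
Both $\sigma g/g$ and $\sigma E-E$ are rational. So the span of $g$ and $gE$ over $\Q(u,v)$ is stable under $\sigma$, and $f$ is a Mahler series. We show that
\[
  H_f(N)\sim\log\log\log N.
\]

The coefficient of $u^mv^n$ in $f$ is the number of pairs $(J,e)$, with $J\subset\Z_{>0}$ finite and $e\ge1$, such that
\[
  n=4^e+\sum_{j\in J}(4^{2j}-4^j)\qquad\text{and}\qquad m-n-2\sum_{j\in J}4^j\in2\N.
\]
Let $(J,e)$ and $(J',e')$ be two such pairs. Let $\varphi$ be the difference of the indicator functions of $J$ and $J'$, viewed as a function on $\Q$. Then $\sum_{i\ge1}c_i4^i=0$, where
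\[
  c_i=\varphi(i/2)-\varphi(i)+\delta_{i,e}-\delta_{i,e'}.
\]
Since $|c_i|\le3$, all $c_i$ vanish. Summing over all $i$ with a given odd part shows that $e$ and $e'$ have the same odd part. If $e=e'$, then $\varphi(i)=\varphi(i/2)$ for all $i$, and so $J=J'$. As $4^e\le n$, there are at most $1+\log_2\log_4n$ pairs.

For $n=4^{2^s}$ and $m=3n$ this bound is attained by the $s+1$ pairs
\[
  e=2^i,\qquad J=\{2^i,2^{i+1},\dots,2^{s-1}\}\qquad(0\le i\le s).
\]
Hence the largest coefficient of $f$ in degree at most $N$ is $\log_2\log N+O(1)$, as claimed.
\end{ex}

\begin{thebibliography}{BCCD19}

\bibitem[ABS23]{ABS}
B.~Adamczewski, J.~Bell and D.~Smertnig, \emph{A height gap theorem for coefficients of Mahler functions}, J. Eur. Math. Soc. \textbf{25} (2023), 2525--2571.

\bibitem[AF20]{AF}
B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables and finite automata}, Ann. of Math., to appear, arXiv:2012.08283.

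\bibitem[AS92]{AS}
J.-P.~Allouche and J.~Shallit, \emph{The ring of $k$-regular sequences}, Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem[BCCD19]{BCCD}
J.~P.~Bell, F.~Chyzak, M.~Coons and P.~Dumas, \emph{Becker's conjecture on Mahler functions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3405--3423.

\bibitem[Bec94]{Bec}
P.-G.~Becker, \emph{$k$-regular power series and Mahler-type functional equations}, J. Number Theory \textbf{49} (1994), 269--286.

\bibitem[Bli08]{Bli}
M.~Blickle, \emph{Minimal $\gamma$-sheaves}, Algebra Number Theory \textbf{2} (2008), 347--368.

\bibitem[BNZ20]{BNZ}
J.~P.~Bell, K.~D.~Nguyen and U.~Zannier, \emph{D-finiteness, rationality, and height}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4889--4906.

\bibitem[Bre26]{Bre}
E.~Brechler, \emph{Transcendence of multivariate Mahler functions and algebraic relations between their values}, arXiv:2607.24877.

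\bibitem[Hin88]{Hin}
M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988), 575--603.

\bibitem[Kis17]{Kis}
T.~Kisielewski, \emph{Criteria for regularity of Mahler power series and Becker's conjecture}, J. Number Theory \textbf{174} (2017), 456--486.

\bibitem[Sal87]{Sal}
O.~Salon, \emph{Suites automatiques \`a multi-indices et alg\'ebricit\'e}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 501--504.

\bibitem[Zha95]{Zha}
S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}
\end{document}
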